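# Tangent Compositions and the Equality of Ribbon Schur $Q$-Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barekat and van Willigenburg conjectured in 2009 a necessary and sufficient condition for two ribbon Schur $Q$-functions to be equal. We settle the conjecture for every number $n$ of cells. It is true when $n$ is $1$, $8$, $9$, a prime or twice a prime, and false for all other $n$. The starting point is an expansion of each ribbon Schur $Q$-function as a signed generating function for the $t$-permutations of Foata and Han. We also show that the number of distinct ribbon Schur $Q$-functions of degree $n$ is asymptotic to $2^{n-3}$.

**Summary**

1. Introduction
2. A detour through the symmetric tangent
3. Transformations on sign words
4. Proof of Theorem 1.2
5. Congruences modulo 2 and 4
6. Proof of Theorem 1.3: odd sizes
7. Proof of Theorem 1.3: even sizes
8. Proof of Theorem 1.4
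9. Table and further comment

References

## 1. Introduction

In 2006 Billera, Thomas and van Willigenburg [BTW06] found all the coincidences among ribbon Schur functions. Three years later Barekat and van Willigenburg [BW09] took up the same question for Schur $Q$-functions. They constructed several families of equalities and conjectured that there are no others. To our knowledge the conjecture has remained open; see [GS21] for related work on near-ribbons. We first recall its statement, then describe the tangent calculus that we use to decide it.

**1.1. *Ribbons and sign words*.** A ribbon with $n$ cells is coded by a word $w=w_1\cdots w_{n-1}$ in the letters $\pm1$, written $+$ for a step east and $-$ for a step north. We call $|w|:=n$ its *size* and put $\pi(w):=w_1w_2\cdots w_{n-1}\in\{\pm1\}$. The mirror image $\rho w$ codes the ribbon rotated by a half-turn, and $w^t:=-\rho w$ codes its transpose. Let
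$$[w]:=\{w,\,-w,\,\rho w,\,w^t\}.$$

The *cuts* of a composition ${\bf c}=(c_1,\dots,c_k)$ of $n$ are its partial sums other than $0$ and $n$. They form the set ${\rm Cut}\,{\bf c}$. For any sequence $(h_j)$ write $h_{\bf c}:=h_{c_1}\cdots h_{c_k}$. With $h_j$ the complete symmetric functions, the ribbon Schur function is
$$s_w=\pi(w)\sum_{{\rm Cut}\,{\bf c}\,\subseteq\,\{i\,:\,w_i=-1\}}(-1)^{\#{\rm Cut}\,{\bf c}}\,h_{\bf c}.\tag{1.1}$$
The *ribbon Schur $Q$-function* $Q_w$ is obtained by replacing each $h_j$ by $q_j$, where $\sum_j q_jz^j=\prod_i(1+x_iz)/(1-x_iz)$. From (1.1) we have $s_{\rho w}=s_w$ and
$$s_us_v=s_{(u,+,v)}+s_{(u,-,v)},\qquad Q_uQ_v=Q_{(u,+,v)}+Q_{(u,-,v)}.\tag{1.2}$$

**1.2. *The conjecture*.** For $|u|=m$ and $|v|=r$, the papers [BTW06] and [BW09] introduce, respectively, the words of size $mr$
$$u\circ v:=(v,u_1,v,u_2,v,u_3,v,\dots),\qquad u\bullet v:=(v,u_1,v^t,u_2,v,u_3,v^t,\dots).$$
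Each consists of $m$ *blocks*, separated by the letters of $u$. Both products are associative, with the empty word as unit. In this notation the conjecture of [BW09] reads as follows.

**Conjecture.** *We have $Q_w=Q_{w'}$ if and only if*
$$w=\alpha_1\bullet\cdots\bullet\alpha_j\bullet(\gamma_1\circ\cdots\circ\gamma_k)\bullet\varepsilon_1\bullet\cdots\bullet\varepsilon_l,\qquad |\alpha_i|=2,$$
*and $w'$ is obtained by replacing each $\alpha_i$ by $\pm\alpha_i$, each $\gamma_i$ by $\gamma_i$ or $\rho\gamma_i$, and each $\varepsilon_i$ by an element of $[\varepsilon_i]$.*

The "if" part is proved in [BW09]. Call $w$ *indecomposable* if it is neither $u\circ v$ nor $u\bullet v$ with $|u|,|v|\ge2$. For such a word the conjecture predicts that $Q_w=Q_{w'}$ only when $w'\in[w]$.

**1.3. *The tangent background*.** To compute the iterated $q$-derivatives of the $q$-tangent, Foata and Han [FH13] pass from alternating permutations to *$t$-permutations*. These are permutations cut into alternating words, with no condition at the cuts. The lengths of the words form a *$t$-composition*, and for a fixed $t$-composition the generating function factors [FH13, Theorem 9.1].

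We use the $t$-compositions $(0,c_1,\dots,c_k,0)$. Here all the $c_j$ are odd, and we call ${\bf c}=(c_1,\dots,c_k)$ an *odd composition*. For odd $k$ let
$$t_k:=(-1)^{(k-1)/2}\,s_{+-+-\cdots+-}\qquad(k-1\text{ letters}).$$
Up to sign, $t_{\bf c}$ is the generating function for words cut into alternating factors of lengths $c_1,\dots,c_k$. At $x_i=q^{i-1}$ it becomes $\pm A_{n,(0,{\bf c},0)}(q)/(q;q)_n$ in the notation of [FH13]. For any composition ${\bf c}$ of $|w|$ put
$${\rm sg}_w({\bf c}):=\prod_{i\notin{\rm Cut}\,{\bf c}}w_i .$$

**1.4. *The main results*.**

**Theorem 1.1** (Tangent expansion). *The functions $t_1,t_3,t_5,\dots$ are algebraically independent, and*
$$Q_w=2\sum_{\bf c}{\rm sg}_w({\bf c})\,t_{\bf c},\tag{1.3}$$
*the sum being over the odd compositions of $|w|$.*

Formula (1.3) is a commutative relative of the $ce$-index of Eulerian posets [St94]. It shows that equalities survive when every second letter is negated (Lemma 3.1). For blocks of odd size, that symmetry turns $\circ$ into a third product, which we define for all sizes:
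$$u*v:=(v,\,u_1,\,-v,\,-u_2,\,v,\,u_3,\,-v,\,-u_4,\dots).$$

**Theorem 1.2** (New equalities).

(a) *If $s_u=s_{u'}$, then $Q_{u*v}=Q_{u'*v}$ for every $v$.*

(b) *Let $u=(-,+,\dots,+)$ have size $m\ge3$ and $v=(+,\dots,+,-)$ have size $r\ge4$. Put $w=u*v$ and $w'=(\rho u)*v$. Then $Q_w=Q_{w'}$, the word $w$ is indecomposable, and $w'\notin[w]$.*

**Theorem 1.3** (The remaining sizes). *Let $n$ be $1$, $8$, $9$, a prime or twice a prime, and let $|w|=|w'|=n$. Then $Q_w=Q_{w'}$ if and only if*
$$w=u\bullet v,\qquad w'=u'\bullet v',\qquad u'\in[u],\quad v'\in[v]\tag{1.4}$$
*for some, possibly empty, words $u,v,u',v'$. For prime $n$ this means $w'\in[w]$.*

Every other $n$ can be written as $mr$ with $m\ge3$ and $r\ge4$: take for $m$ the least odd prime factor of $n$, or $m=4$ if there is none. The two theorems therefore decide the conjecture in all sizes.

**Corollary.** *The conjecture holds for ribbons with $n$ cells if and only if $n$ is $1$, $8$, $9$, a prime or twice a prime.*

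The last theorem shows that nontrivial equalities are rare.

**Theorem 1.4.** *Let $|w|=n$. Suppose that the sequence $(w_iw_{n-i})_{0<i<n}$ is not constant. Suppose also that there is no divisor $r$ of $n$, with $1<r<n$, such that its terms with $r\nmid i$ depend only on $i\bmod r$. Then $Q_w=Q_{w'}$ if and only if $w'\in[w]$.*

*Consequently, the number of distinct ribbon Schur $Q$-functions of degree $n$ is $2^{n-3}\bigl(1+O(n2^{-n/4})\bigr)$.*

## 2. A detour through the symmetric tangent

Let $H_0$ and $H_1$ be the even and odd parts of $H(z)=\sum_jh_jz^j$, and let $T=\sum_{k\ \rm odd}t_kz^k$. By (1.1), $t_k$ is the sum of $(-1)^{\#{\rm Cut}\,{\bf c}}h_{\bf c}$ over the compositions of $k$ all of whose cuts are even. This gives the classical formula (see [Ca73])
$$T=\sum_{j\ge0}(1-H_0)^jH_1=H_1/H_0 .$$
Therefore
$$\sum_n q_nz^n=\frac{H(z)}{H(-z)}=\frac{1+T}{1-T}=1+2T+2T^2+\cdots.\tag{2.1}$$

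*Proof of Theorem 1.1.* Each $t_k$ is $h_k$ plus a polynomial in $h_1,\dots,h_{k-1}$, so the $t_k$ are algebraically independent.

Identity (2.1) is (1.3) for $w=(+,\dots,+)$. Now add the right-hand sides of (1.3) for $(u,+,v)$ and $(u,-,v)$. The compositions without a cut at $|u|$ cancel, and the others are counted twice. Hence the right-hand side of (1.3) satisfies the product rule (1.2). The theorem follows by induction on the number of minus signs. ∎

## 3. Transformations on sign words

Define the *twist* $\tilde w$ of $w$ by $\tilde w_i:=(-1)^iw_i$.

**Lemma 3.1.** *The function $Q_w$ depends only on $[w]$. Moreover, $Q_w=Q_{w'}$ implies $Q_{\tilde w}=Q_{\tilde w'}$.*

*Proof.* An odd part $c_j$ covers $c_j-1$ consecutive non-cuts. This number is even, so ${\rm sg}_{-w}={\rm sg}_w$ on odd compositions. Reversing the compositions gives $Q_{\rho w}=Q_w$.

Exactly half of those $c_j-1$ positions are odd. So $Q_{\tilde w}$ is the image of $Q_w$ under the substitution $t_k\mapsto(-1)^{(k-1)/2}t_k$. ∎

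Now let $w$ be $u\circ v$ or $u\bullet v$, with $|u|=m$ and $|v|=r$. Call the multiples of $r$ *junctions*. To a stretch $X$ of $k$ consecutive blocks we attach a function $g(X)$. It is the sum, over the odd compositions ${\bf c}$ of $kr$ with no cut at a junction, of $t_{\bf c}$ times the product of the block letters of $X$ at the non-cuts.

Sort the terms of (1.3) according to which junctions are cuts. This gives
$$Q_w=2\sum_{\bf b}{\rm sg}_u({\bf b})\,g(X_1)g(X_2)\cdots,\tag{3.1}$$
where ${\bf b}$ runs over all compositions of $m$, and $X_1,X_2,\dots$ are the successive stretches of $b_1,b_2,\dots$ blocks.

The next lemma recovers equalities of [BW09].

**Lemma 3.2.** *There are functions $g_1,g_3,\dots$, depending only on $[v]$, with $g_1=Q_v/2$, such that $Q_{u\bullet v}$ is the image of $Q_u$ under $t_k\mapsto g_k$. In particular, (1.4) implies $Q_w=Q_{w'}$.*

*Proof.* In a term of $g(X)$ the number of non-cuts is even, and $k-1$ of them are junctions. So negating the blocks multiplies $g(X)$ by $(-1)^{k-1}$. Reversing $X$ leaves $g(X)$ unchanged.

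For even $k$ the sequence of blocks is its own transpose, whence $g(X)=0$. For odd $k$, negating or reversing $X$ amounts to doing the same to $v$. Hence $g(X)$ depends only on $k$ and $[v]$, whether $X$ starts with $v$ or with $v^t$. Now apply (3.1). ∎

We have $-(u\bullet v)=(-u)\bullet(-v)$. Also, $\rho(u\bullet v)$ equals $\rho u\bullet\rho v$ if $|u|$ is odd, and $\rho u\bullet(-v)$ if $|u|$ is even. So in proving (1.4) we may replace $w'$ by any element of $[w']$.

**Lemma 3.3.** *Let $|v|=2$ and $|u|=|u'|=m$.*

(a) *If $Q_{u\bullet v}=Q_{u'\bullet v}$, then $Q_u=Q_{u'}$.*

(b) *If $Q_{u\circ v}=Q_{u'\circ v}$, then $Q_u=Q_{u'}$ and $u_i+u_{m-i}=u'_i+u'_{m-i}$ for all $i$.*

*Proof.* An odd composition of $2k$ with no even cut has exactly two parts. So a stretch of $k$ blocks contributes
$$g_1=t_1^2,\qquad g_k=\pm2t_1t_{2k-1}+(\text{a polynomial in }t_1,\dots,t_{2k-3})\quad(k>1),$$
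where $k$ is odd in case (a) and arbitrary in case (b). In each case the $g_k$ are algebraically independent. With Lemma 3.2 this proves (a).

In case (b), formula (3.1) gives $\sum_{\bf b}{\rm sg}_u({\bf b})y_{\bf b}=\sum_{\bf b}{\rm sg}_{u'}({\bf b})y_{\bf b}$ for indeterminates $y_1,y_2,\dots$. Putting $y_2=y_4=\cdots=0$ yields $Q_u=Q_{u'}$. The coefficient of $y_m$ yields $\pi(u)=\pi(u')$. The coefficient of $y_iy_{m-i}$ then yields the last assertion. ∎

## 4. Proof of Theorem 1.2

(a) Let $\varphi$ be the ring homomorphism sending $h_k$ to $Q_{(+,\dots,+)*v}$, where $(+,\dots,+)$ has size $k$. If $|x|=k$ and $a=\pm1$, then
$$(x,a,y)*v=\bigl(x*v,\ (-1)^{k-1}a,\ (-1)^k(y*v)\bigr).$$
By (1.2) and Lemma 3.1,
$$Q_{(x,+,y)*v}+Q_{(x,-,y)*v}=Q_{x*v}\,Q_{y*v}.$$
Induction on the number of minus signs gives $\varphi(s_u)=Q_{u*v}$ for every $u$, which proves (a).

(b) The equality $Q_w=Q_{w'}$ follows from (a). Let $n=mr$ and $\epsilon_i:=(-1)^{m-1}w_iw_{n-i}$. If $i\equiv j\pmod r$ with $0<j<r$, then $\epsilon_i=v_jv_{r-j}$. Hence
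$$\epsilon_i=-1\ \text{ if } i\equiv\pm1,\qquad \epsilon_i=+1\ \text{ if } i\not\equiv0,\pm1\pmod r.\tag{4.1}$$
In particular $\epsilon_1\ne\epsilon_2$. We also have
$$w_{kr-1}=w_{kr+1}=(-1)^k\qquad(0<k<m).\tag{4.2}$$

The words $w$ and $w'$ differ exactly at the positions $r$ and $n-r$, so $w'\ne\pm w$. If $w'=\pm\rho w$, then $\epsilon_1=\epsilon_2$, which is false. Thus $w'\notin[w]$.

Suppose that $w=x\circ y$ or $w=x\bullet y$, with $|y|=\ell$ and $1<\ell<n$. Let $i\equiv j\pmod\ell$ with $0<j<\ell$. Then $w_iw_{n-i}=y_jy_{\ell-j}$, except for a $\bullet$-product with an even number of blocks, where $w_iw_{n-i}=-1$. In all cases $\epsilon_i$ depends only on $j$. Therefore $\epsilon_{\ell+1}=\epsilon_1=-1$ and $\epsilon_{\ell-1}=\epsilon_{n-1}=-1$. By (4.1), either $r\mid\ell$, or $r=4$ and $\ell\equiv2\pmod4$.

*The case $w=x\bullet y$.* Here $w_{i-1}=-w_{i+1}$ for every multiple $i$ of $\ell$ with $0<i<n$. By (4.2) no such $i$ is a multiple of $r$. This leaves only $r=4$ and $n=2\ell$. But then $\ell\ge6$ and $w_1w_{n-1}=w_2w_{n-2}=-1$, contrary to $\epsilon_1\ne\epsilon_2$.

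*The case $w=x\circ y$.* Here $w_{i+\ell}=w_i$ whenever $\ell\nmid i$ and $i+\ell<n$. If $\ell=kr$, then $i=1$ and (4.2) show that $k$ is even. Then $i=r$ gives $u_{k+1}=u_1$, which is false. If $r=4$ and $\ell\equiv2\pmod 4$, then (4.2) gives $w_{\ell+1}=w_{\ell+3}$, whereas $w_1\ne w_3$.

Hence $w$ is indecomposable. ∎

## 5. Congruences modulo 2 and 4

In Sections 5–7 we assume that $Q_w=Q_{w'}$ and $|w|=|w'|=n$. As in [BTW06], we examine the terms of (1.1) with few parts. The $q_j$ are not algebraically independent, so we obtain congruences rather than equalities.

We use two facts from [Ma95, III.8]. First, the $q_\lambda$, for partitions $\lambda$ with distinct parts, form a $\mathbb Z$-basis of $\Gamma=\mathbb Z[q_1,q_2,\dots]$. Second,
$$q_m^2=2\sum_{k=1}^m(-1)^{k-1}q_{m+k}\,q_{m-k}\qquad(q_0=1).\tag{5.1}$$

Write $w_i=(-1)^{\xi_i}$ and $w'_i=(-1)^{\xi'_i}$ with $\xi_i,\xi'_i\in\{0,1\}$, and read the subscripts modulo $n$. Let $N_w(\lambda)$ be the number of rearrangements of $\lambda$ all of whose cuts $i$ satisfy $\xi_i=1$. By (1.1),
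$$\pi(w)\,Q_w=\sum_\lambda\pm N_w(\lambda)\,q_\lambda,\tag{5.2}$$
with signs depending only on $\lambda$. If $\lambda$ has a repeated part, then $q_\lambda\in2\Gamma$ by (5.1). Hence
$$N_w(\lambda)\equiv N_{w'}(\lambda)\pmod2\quad\text{whenever $\lambda$ has distinct parts.}\tag{5.3}$$

Define the following elements of $\mathbb F_2$:
$$e_a:=\xi_a+\xi_{-a},\qquad\tau_a:=\xi_a+\xi'_a,\qquad\omega(a,b):=\tau_ae_b+\tau_be_a.$$
Relations among these quantities and the $\xi_a$ are read modulo 2. Call $\chi(a):=(e_a,\tau_a)$ the *colour* of $a$. Thus $\omega(a,b)=1$ exactly when $\chi(a)$ and $\chi(b)$ are distinct and both nonzero.

**Lemma 5.1.** *We have $w_aw_{n-a}=w'_aw'_{n-a}$ for all $a$, so that $\chi(-a)=\chi(a)$. If $a,b,c$ are positive and $a+b+c=n$, then*
$$\omega(a,b)+\omega(a,c)+\omega(b,c)=0;\tag{5.4}$$
*equivalently, two of the colours $\chi(a),\chi(b),\chi(c)$ coincide.*

*Proof.* The first claim is trivial for $a=n/2$. Otherwise it is (5.3) for the parts $a$ and $n-a$.

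Relation (5.4) is trivial if two of $a,b,c$ are equal. Otherwise $N_w(a,b,c)$ is the sum, over the three pairs $\{x,y\}\subset\{a,b,c\}$, of
$$\xi_x\xi_{-y}+\xi_y\xi_{-x}\equiv\xi_xe_y+\xi_ye_x,$$
and (5.3) gives (5.4). The left side of (5.4) is the determinant of the vectors $\chi(a)+\chi(c)$ and $\chi(b)+\chi(c)$. It is nonzero exactly when the three colours are distinct. ∎

Replacing $w'$ by $-w'$ adds $1$ to $\tau$, and replacing it by $\rho w'$ adds $e$. Therefore
$$\text{if $\tau_a$ depends only on $e_a$, then } w'\in[w].\tag{5.5}$$

**Lemma 5.2.** *Let $\chi$ be any colouring of the nonzero residues modulo $n$ with $\chi(-a)=\chi(a)$, such that no positive $a,b,c$ with sum $n$ have three distinct colours. If at least three colours occur, then $n$ has a divisor $r$, with $1<r<n$, such that*

(i) *one of the colours occurs only at multiples of $r$;*

(ii) *for $r\nmid i$, the colour $\chi(i)$ depends only on $i\bmod r$.*

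*In particular, at most two colours occur when $n$ is prime.*

*Proof.* Give the edge $\{x,y\}$ of the complete graph on $\mathbb Z/n\mathbb Z$ the colour $\chi(x-y)$. No triangle has three colours. Gallai's theorem ([Ga67]; see [GS04]) states that the vertices of such a graph can be split into at least two nonempty classes, so that at most two colours in all appear on the edges between different classes.

Hence some colour $\kappa$ occurs only inside the classes. The residues of colour $\kappa$ then generate a proper nonzero subgroup $r\mathbb Z/n\mathbb Z$, which gives (i).

If $\chi(a)=\kappa$ and $r\nmid i$, then neither $i$ nor $i+a$ has colour $\kappa$. The triangle $\{0,i,i+a\}$ forces $\chi(i+a)=\chi(i)$, which gives (ii). ∎

Palindromes require a congruence modulo 4. Put $\tau_x:=0$ when $x$ is not an integer.

**Lemma 5.3.** *Suppose that $e=0$ identically and that $\tau_{n/2}=0$. Let $a\ne b$ be positive integers.*

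(a) *If $a+b=n$, then $\tau_a=\tau_{a/2}+\tau_{b/2}$.*

(b) *If $c=n-a-b>0$, $\tau_a=\tau_b=0$ and $\tau_c=1$, then*
$$\xi_a+\xi_b=\tau_{(a+b)/2}+\tau_{(a+c)/2}+\tau_{(b+c)/2}.$$

*Proof.* Both words are palindromes and $\pi(w)=\pi(w')$. Subtract the two identities (5.2) and reduce modulo $4\Gamma$.

If $\lambda$ has a repeated part, only the parity of $N_w(\lambda)$ matters. Reversal is an involution on the compositions counted by $N_w(\lambda)$, so we need only count the palindromic ones. A palindromic composition with at least four parts contains two disjoint pairs of equal parts, and then $q_\lambda\in4\Gamma$. The composition $(m,n-2m,m)$ is counted $\xi_m$ times. The composition $(n/2,n/2)$, if it exists, is counted equally for $w$ and $w'$.

By (5.1) we obtain
$$\sum_{\lambda\ \text{with distinct parts}}\pm\bigl(N_w(\lambda)-N_{w'}(\lambda)\bigr)q_\lambda\;+\;2\sum_{0<m<n/2}\tau_m\sum_{k=1}^mq_{m+k}\,q_{m-k}\,q_{n-2m}\ \in\ 4\Gamma.$$
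In the double sum, the terms with a repeated subscript may be dropped, again by (5.1).

For (a), take the coefficient of $q_aq_b$ and use $N_w(a,b)=2\xi_a$. For (b), the parts $a,b,c$ are distinct. Take the coefficient of $q_aq_bq_c$ and use $N_w(a,b,c)=2(\xi_a\xi_b+\xi_a\xi_c+\xi_b\xi_c)$. ∎

## 6. Proof of Theorem 1.3: odd sizes

By Lemma 3.2, only the necessity of (1.4) remains to be proved.

**Lemma 6.1.** *Let $n$ be odd, $e=0$ identically, $\tau_1=0$ and $w'\ne w$. Let $j$ be the least position with $\tau_j=1$. Then $j$ divides $n$, and $\tau$ vanishes off the multiples of $j$. Moreover, $\tilde w=u\circ v$ for some $u$ and $v$ with $|v|=j$ and $v=v^t$.*

*Proof.* Put $\sigma_i:=\xi_i+i \bmod 2$ for $0<i<n$. Then $\tilde w_i=(-1)^{\sigma_i}$ and $\sigma_{n-i}=\sigma_i+1$. We first show that, for positive $a,b,c$,
$$a+b+c=n,\quad\tau_a=\tau_b=0,\quad\tau_c=1\quad\Longrightarrow\quad\sigma_a\ne\sigma_b.\tag{6.1}$$
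Lemma 5.3(a) gives $\tau_{2m}=\tau_m$ for $0<2m<n$. Hence $a\neq b$, for otherwise $\tau_c=\tau_{2a}=\tau_a$. It also follows that $\tau_{(a+c)/2}=\tau_{(b+c)/2}=0$, while $\tau_{(a+b)/2}=1$ exactly when $c$ is odd. Lemma 5.3(b) now reads $\xi_a+\xi_b\equiv c$. Thus $\sigma_a+\sigma_b\equiv n\equiv1$, proving (6.1).

For $j\nmid x$ let $f(x):=\sigma_{x\bmod j}$. Applying (6.1) to the triples $(a,j-a,n-j)$ gives
$$f(-x)=f(x)+1.\tag{6.2}$$

We prove by induction on $i$ that $\tau_i=0$ and $\sigma_i=f(i)$ whenever $0<i<n$ and $j\nmid i$. This is clear for $i<j$, so let $i>j$.

Suppose that $\tau_i=1$. For $0<a<j$ with $a\not\equiv i\pmod j$, apply (6.1) to $(a,i-a,n-i)$. This gives $f(a)\ne f(i-a)$, that is, $f(a)=f(a-i)$. If $d$ is the additive order of $i$ modulo $j$, it follows that
$$f(i)=f(2i)=\cdots=f((d-1)i)=f(-i),$$
contrary to (6.2). So $\tau_i=0$. Now (6.1), applied to $(i-j,n-i,j)$, gives $\sigma_i=\sigma_{i-j}=f(i)$. The induction is complete.

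Since $\tau_{n-j}=1$, the integer $j$ divides $n$. The blocks of $\tilde w$ are all equal, and by (6.2) they are their own transposes. ∎

The case $n=1$ of the theorem is trivial. Let $n$ be an odd prime or $9$. Then at most two colours occur. For a prime this is Lemma 5.2. For $n=9$, three colours would force $r=3$ in that lemma. Then the non-multiples of $3$ would share one colour, and so would $3$ and $6$, a contradiction.

If $e$ is not constant, (5.5) gives $w'\in[w]$. If $e$ is constant, then either $(w,w')$ or $(\tilde w,\tilde w')$ is a pair of palindromes. By Lemma 3.1 that pair has equal $Q$-functions. After negating $w'$ if necessary, either $w'=w$ or Lemma 6.1 applies to that pair. The second alternative is impossible for prime $n$, because $1<j<n$.

For $n=9$ it gives $j=3$, and $w'$ differs from $w$ exactly at the positions $3$ and $6$. One of the words $w,\tilde w$ has the blocks $(a,-a),(a,-a),(a,-a)$ for some sign $a$. The other then has the blocks $(-a,-a),(a,a),(-a,-a)$. In both cases $w=u\bullet v$ and $w'=(-u)\bullet v$, which is of the form (1.4). ∎

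## 7. Proof of Theorem 1.3: even sizes

Let $n$ be even. After negating $w'$ if necessary, we have $\chi(n/2)=(0,0)$, and hence $\pi(w)=\pi(w')$. For odd $a\ne n/2$, the coefficient of $t_at_{n-a}$ in (1.3) is $2\pi(w)(w_a+w_{n-a})$. Consequently
$$\text{no odd position has the colour }(0,1).\tag{7.1}$$
Together with (5.5), this gives $w'\in[w]$ for $n=2$ and $n=4$.

**7.1. *Folded words*.** Suppose that $e_i=1$ for all $i\ne n/2$. Then $w=u\bullet v$ and $w'=u\bullet v'$ with $|u|=2$. Since $Q_u=2t_1^2$, Lemma 3.2 gives $Q_v^2=Q_{v'}^2$. Both $Q_v$ and $Q_{v'}$ contain $t_1^{n/2}$ with coefficient $2$, so $Q_v=Q_{v'}$. If $n/2$ is $4$ or an odd prime, we already know that $v'\in[v]$, and (1.4) holds.

**7.2. *The size 8*.** Apply Lemma 5.1 to the triple $(1,3,4)$. The colours $\chi(1)$ and $\chi(3)$ cannot be distinct and both nonzero. By (7.1), after reversing $w'$ if necessary, $\tau_1=\tau_3=0$. If $\tau_2=0$, then $w'=w$. Otherwise the two words differ exactly at the positions $2$ and $6$.

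For words $x,y,z$ and signs $a,b$, two uses of (1.2) give
$$Q_{(x,a,y,b,z)}-Q_{(x,-a,y,-b,z)}=Q_x\,Q_{(y,b,z)}-Q_{(x,-a,y)}\,Q_z.\tag{7.2}$$
Take $x=(w_1)$ and $z=(w_7)$, so that $Q_x=Q_z=q_2$. We get
$$Q_{(w_3,w_4,w_5,w_6,w_7)}=Q_{(w_1,-w_2,w_3,w_4,w_5)}.$$
The first claim of Lemma 5.1, in size $6$, yields $w_3w_7=w_1w_5$ and $w_6=-w_2$. That is, $e_1=e_3$ and $e_2=1$. If $e_1=0$, then $\tau=e$ and $w'=\rho w$. If $e_1=1$, then 7.1 applies.

**7.3. *The size $2p$, with $p$ an odd prime*.** Recall that $\chi(p)=(0,0)$. If at most two colours occur, then either (5.5) applies or we are in the following case:

(A) the colours that occur are $(0,0)$ and $(0,1)$.

Suppose that at least three colours occur, and apply Lemma 5.2. If $r=p$, the colour $(0,0)$ occurs only at $p$. By (7.1), $e_i=1$ for all odd $i\ne p$. By periodicity $e_i=1$ for all even $i$ too, and 7.1 applies.

If $r=2$, all odd positions have the colour of $p$. The even positions carry at most two colours, by Lemma 5.2 applied to $i\mapsto\chi(2i)$ modulo $p$. So we are in the following case:

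(B) all odd positions have the colour $(0,0)$, and the even positions carry exactly two colours, both nonzero.

In both cases $w$ and $w'$ agree at the odd positions. We claim that *the sequence $w_1,w_3,\dots,w_{n-1}$ is constant or alternates in sign*.

*Case* (A). Choose $k$ with $\tau_k=1$. By (7.1) it is even, say $k=2l$. Lemma 5.3(a) gives $\tau_l+\tau_{p-l}=1$. Exactly one of $l$ and $p-l$ is even, and $\tau$ vanishes at odd positions, so $\tau_l\equiv l+1$. For odd $a,b$ with $a+b=k$, Lemma 5.3(b) then gives
$$\xi_a+\xi_b\equiv l+1.$$
This also holds when $a=b$, since $l$ is then odd.

Put $y_i:=\xi_{2i-1}+i \bmod 2$ for $1\le i\le p$. We have shown that $y_1\cdots y_l$ is a palindrome. So is $y_1\cdots y_{p-l}$, because $\tau_{n-k}=1$. So is $y_1\cdots y_p$, because $e=0$. Hence
$$y_i=y_{p+1-i}=y_{i-l}\quad(i>l),\qquad y_i=y_{l+1-i}=y_{i-l+p}\quad(i\le l).$$
As $p$ is prime, $y$ is constant. Thus the letters at odd positions alternate.

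*Case* (B). Let $a,b$ be even with $\omega(a,b)=1$, and let $c,d$ be odd, all four being positive with sum $n$. We show that
$$\xi_c+\xi_{c+a}+\xi_{c+b}+\xi_{c+a+b}=0.\tag{7.3}$$
Note that $\xi_{-i}=\xi_i$ for odd $i$. If $c=d$, the four terms therefore cancel in pairs. Otherwise the four parts are distinct. Grouping their orderings by the set of the first two parts gives
$$\begin{aligned}N_w(a,b,c,d)\equiv{}&(\xi_c+\xi_d)\bigl[\xi_{a+b}(\xi_a+\xi_b)+\xi_{-a-b}(\xi_{-a}+\xi_{-b})\bigr]\\&+\xi_{a+c}\bigl[e_b(\xi_a+\xi_c)+e_a(\xi_b+\xi_d)\bigr]\\&+\xi_{b+c}\bigl[e_a(\xi_b+\xi_c)+e_b(\xi_a+\xi_d)\bigr]\pmod 2.\end{aligned}$$
Replace $w$ by $w'$. The factors in front of the brackets do not change. The last two brackets each change by $\omega(a,b)$. The first changes by $\omega(a+b,a)+\omega(a+b,b)$, which also equals $\omega(a,b)$ by (5.4). Since $\xi_d=\xi_{c+a+b}$, relation (5.3) gives (7.3).

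Now take $a=2$ and an even $b$ with $\chi(b)\ne\chi(2)$. For even $k$ with $0<k<n$, put $\eta_k:=\xi_{k-1}+\xi_{k+1}$. By (7.3), $\eta_{k+b}=\eta_k$ whenever $k+b<n$. The same holds with $n-b$ in place of $b$. So, with subscripts modulo $n$,
$$\eta_b=\eta_{2b}=\cdots=\eta_{(p-1)b}.$$
These subscripts are all the nonzero even residues. Thus $\eta$ is constant, which proves the claim.

*End of the proof.* Let $v=(w_1)$, and let $u,u'$ be the words of size $p$ read at the even positions of $w,w'$.

If the letters at odd positions alternate, then $w=u\bullet v$ and $w'=u'\bullet v$. Lemma 3.3(a) and Section 6 give $u'\in[u]$, which is (1.4).

If they are constant, then $w=u\circ v$ and $w'=u'\circ v$. Lemma 3.3(b) and Section 6 again give $u'\in[u]$. If $u'$ is $-u$ or $-\rho u$, the last assertion of Lemma 3.3(b) forces $\rho u=-u$. So in every case $u'\in\{u,\rho u\}$, and $w'\in\{w,\rho w\}$. ∎

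## 8. Proof of Theorem 1.4

Let $w$ satisfy the hypotheses and let $Q_w=Q_{w'}$. By Lemma 5.2(ii), at most two colours occur. As $e$ is not constant, (5.5) gives $w'\in[w]$. The converse is Lemma 3.1. Moreover, $[w]$ has four elements, since $\rho w\ne\pm w$.

For a uniformly random $w$, the $e_i$ with $0<i<n/2$ are independent uniform bits, and there are at least $n/2-1$ of them. Fix a divisor $r$ with $1<r<n$. A sequence $e$ that depends only on $i\bmod r$ off the multiples of $r$ is determined by at most
$$\frac r2+\frac n{2r}\le \frac n4+1$$
bits. So this event has probability at most $2^{2-n/4}$. The same bound holds for the event that $e$ is constant.

Hence all but a proportion $O(n2^{-n/4})$ of the $2^{n-1}$ words share their $Q$-function with exactly three other words. ∎

## 9. Table and further comment

Table 1 lists the first counterexamples given by Theorem 1.2(b). Each ribbon is described by its row lengths, from bottom to top.

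| $n$ | $m$ | $r$ | $w$ | $w'$ |
|---|---|---|---|---|
| 12 | 3 | 4 | 3 1 1 1 2 3 1 | 3 2 1 5 1 |
| 15 | 3 | 5 | 4 1 1 1 1 2 4 1 | 4 2 1 1 6 1 |
| 16 | 4 | 4 | 3 1 1 1 2 3 2 1 2 | 3 2 1 2 3 1 1 1 2 |
| 18 | 3 | 6 | 5 1 1 1 1 1 2 5 1 | 5 2 1 1 1 7 1 |

*Table 1. Ribbons with $Q_w=Q_{w'}$, $w$ indecomposable and $w'\notin[w]$.*

By Theorem 1.3, no counterexample has fewer than 12 cells. As far as we recall, the verification reported in [BW09] extends to 13 cells, so we point out a direct check of the first line. In (7.2) take $x=z=(+,+,-)$, $y=-x$ and $a=b=-1$. The words $(y,b,z)$ and $(x,-a,y)$ are negatives of each other, so the right-hand side vanishes.

For the sizes in which the conjecture fails, we have not determined all the equalities. Lemmas 5.1 and 5.2 give necessary conditions in every size. Whether the product $*$, together with the constructions of [BW09], generates all of them remains open.
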